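\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\mx}{\mathrm{max}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}

\title{Tilted Richardson varieties via rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gao, Gao and Gao attached a tilted Richardson variety $\cT_{u,v}$ to each pair of permutations. They proved that it is stratified by the subintervals of a tilted Bruhat interval, that its dimension is a distance in the quantum Bruhat graph, and that its open stratum is dense. We give a short and elementary proof of this theorem, which also yields irreducibility. Counting zeros of Pl\"ucker coordinates identifies the open stratum with a space of rational curves joining two opposite Schubert cells, and the theorem follows by moving these curves with matrices. We include a short proof of the underlying formula for minimal weights. The only input from Schubert calculus is the Bruhat decomposition.
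\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
In the Schubert calculus of the flag variety $\Fl_n$, a product of two Schubert classes is represented by a Richardson variety, whose geometry is governed by a Bruhat interval. In quantum cohomology, the role of the Bruhat order passes to the \emph{quantum Bruhat graph} of Brenti--Fomin--Postnikov \cite{BFP}, whose shortest paths give the lowest power of $q$ in a product of Schubert classes \cite{FW,PosGraph}. Gao--Gao--Gao \cite{GGG23} supplied the matching geometry. For all $u,v\in S_n$ they defined a \emph{tilted Richardson variety} $\cT_{u,v}\subseteq\Fl_n$ with an open part $\cT^\circ_{u,v}$, and showed that these behave like Richardson varieties.

The purpose of this paper is a simpler proof of that theorem, which is the third result below. So that nothing from \cite{GGG23} is assumed, we prove all three of its main results.

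\medskip
\textbf{Main result 1:} shortest paths in the quantum Bruhat graph:
\begin{enumerate}
\item their weight is given by depths of lattice paths (Theorem~\ref{thm:weight});
\item their vertices are described by shifted Gale orders (Theorem~\ref{thm:criterion}).
\end{enumerate}
\medskip

We use the same greedy path as \cite{GGG23}. Rotating the values before each step removes the case analysis, and a triangle inequality replaces the theory of reflection orderings. As noted in \cite{GGG23}, the weight formula also follows from \cite{PosAffine} and \cite{BCLM}.

\medskip
\textbf{Main result 2:} descriptions of the (open) tilted Richardson variety:
\begin{enumerate}
\item by rank conditions, rotated Grassmannian Richardson varieties, or Pl\"ucker coordinates (Definition~\ref{def:T} and Theorem~\ref{thm:plucker});
\item in the open case, as the space of curves $\gamma:\PP^1\to\Fl_n$ of degree $d(u,v)$ with $\gamma(0)\in\Omega_u^\circ$ and $\gamma(\infty)\in X_v^\circ$ (Theorem~\ref{thm:curves}).
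\end{enumerate}
\medskip

For (1) we condense the argument of \cite{GGG23}. Item (2) is our main tool. The link with rational curves is due to Gao--Gao--Gao, whose sequel \cite[Section~7]{GGG26} identifies $\cT_{u,v}$ with a two-point curve neighborhood after its geometry has been developed. Item (2) is a pointwise form of that identification. Our contribution is to prove it first, directly, and to derive the geometry from it.

\medskip
\textbf{Main result 3:} for all $u,v\in S_n$,
\begin{enumerate}
\item $\cT_{u,v}=\bigsqcup_{[x,y]\subseteq[u,v]}\cT^\circ_{x,y}$ (Theorem~\ref{thm:strat});
\item $\cT^\circ_{u,v}$ is irreducible of dimension $\ell(u,v)$ (Theorem~\ref{thm:dim});
\item $\overline{\cT^\circ_{u,v}}=\cT_{u,v}$, so $\cT_{u,v}$ is also irreducible of dimension $\ell(u,v)$ (Theorem~\ref{thm:closure}).
\end{enumerate}
\medskip

This contains \cite[Theorems~5.2, 5.14 and 5.22]{GGG23}, together with the irreducibility proved in \cite{GGG26}. The difficulty is that each subspace of a flag in $\cT_{u,v}$ is constrained relative to its own pair of Borel subgroups. In \cite{GGG23} this is met by finding and counting local equations in two families of charts, using tilted Rothe diagrams and incidence Pl\"ucker relations. The sequel adds tilted reduced words and a tilted Deodhar decomposition. He--Yu \cite{HY} obtain analogous statements in all Lie types for models inside affine flag varieties, but leave the comparison with $\cT_{u,v}$ as a conjecture.

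On the space of curves the difficulty disappears, because the only conditions are two ordinary Schubert conditions. The Borel subgroup moves $\gamma(0)$ while keeping $\gamma(\infty)$ in its cell (Lemma~\ref{lem:move}). This gives the closure relation along a Bruhat edge, and every edge is a rotation of a Bruhat edge. The same lemma gives dimension and irreducibility by induction on descents. Both devices are classical for Richardson varieties. The first is the translation argument of Kleiman and Richardson \cite{Kle,Ric}, and the second underlies the recursion for $R$-polynomials \cite{KL,Deo}.

Section~\ref{sec:prelim} fixes notation and states the facts on Schubert cells that we use. Sections~\ref{sec:graph}, \ref{sec:def} and \ref{sec:geom} prove the three results in turn.

\section{Preliminaries}\label{sec:prelim}
We work over $\C$. Varieties are reduced but may be reducible, and irreducible varieties are nonempty. For $w=w_1\cdots w_n\in S_n$, let $\ell(w)$ be its number of inversions and put $w[k]=\{w_1,\dots,w_k\}$. The index $k$ runs over $[n-1]$. We write $t_{ij}$ for the transposition of $i<j$, $s_i$ for $t_{i,i+1}$, and $\le$ for the Bruhat order. Thus $w<s_iw$ exactly when the value $i$ precedes $i+1$ in $w$. To \emph{rotate} is to multiply on the left by a power of the long cycle $\tau=(1\,2\,\cdots\,n)$. For an integer vector $d$, let $|d|$ be the sum of its entries.

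\subsection{The quantum Bruhat graph and its intervals}
\begin{defin}[\cite{BFP}]\label{def:graph}
The \emph{quantum Bruhat graph} has vertex set $S_n$. It has an edge $w\to wt_{ij}$ of weight $1$ when $\ell(wt_{ij})-\ell(w)=1$, and of weight $q_i\cdots q_{j-1}$ when $\ell(wt_{ij})-\ell(w)=1-2(j-i)$.
\end{defin}
The weight of a directed path is the product of the weights of its edges, and $\ell(u,v)$ is the least length of a path from $u$ to $v$. In the \emph{tilted Bruhat order}, $w\le_uv$ means $\ell(u,w)+\ell(w,v)=\ell(u,v)$, and $[u,v]$ is the set of such $w$. The notation $[x,y]\subseteq[u,v]$ always refers to a subinterval. It means $x\le_uy\le_uv$, that is, some shortest path from $u$ to $v$ visits $x$ and then $y$.

\subsection{Shifted Gale orders and Pl\"ucker coordinates}
For $a\in[n]$, order $[n]$ by $a<_a\dots<_an<_a1<_a\dots<_aa-1$. For $k$-subsets $I,J$, write $I\le_aJ$ if $I$ is entrywise at most $J$ when both are sorted in this order. Equivalently, $|I\cap S|\ge|J\cap S|$ for each initial segment $S$ of $<_a$, or $|I\cap S|\le|J\cap S|$ for each final segment $S$. For $\ba=(a_1,\dots,a_{n-1})$, write $u\le_\ba v$ if $u[k]\le_{a_k}v[k]$ for all $k$.

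Represent $V\in\Gr(k,n)$ as the column span of an $n\times k$ matrix. Let $P_K(V)$ be the minor in rows $K$, and put $\supp V=\{K:P_K(V)\ne0\}$. The rank of the rows in $S$ is $\dim\Proj_SV$, where $\Proj_S$ is the coordinate projection. Scan the rows in the order $<_a$, keeping each row that is independent of the earlier ones. This selects a set $\mn_aV\in\supp V$, and scanning backwards selects $\mx_aV\in\supp V$. By construction,
\begin{equation}\label{eq:rank}
\dim\Proj_SV=\begin{cases}|S\cap\mn_aV|&\text{if $S$ is an initial segment of $<_a$,}\\ |S\cap\mx_aV|&\text{if $S$ is a final segment of $<_a$.}\end{cases}
\end{equation}
Every $K\in\supp V$ has $|S\cap K|\le\dim\Proj_SV$. Hence $\mn_aV$ and $\mx_aV$ are the least and greatest elements of $\supp V$ under $\le_a$.

\subsection{Schubert cells}
Let $B,B_-\subset G=GL_n(\C)$ be the upper and lower triangular subgroups, and let $w\in S_n$ act on the standard basis by $e_i\mapsto e_{w_i}$. For a flag $F=(F_k)\in\Fl_n=G/B$, put $P_w(F)=\prod_kP_{w[k]}(F_k)$. The cells $X_w^\circ=BwB/B$ and $\Omega_w^\circ=B_-wB/B$ are locally closed, and have the following standard properties; see \cite[Chapter~10]{Ful} and \cite[Chapter~8]{Spr}.
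\begin{enumerate}
\item[(S1)] Each of the two families partitions $\Fl_n$. We have $F\in\Omega_w^\circ$ if and only if $\mn_1F_k=w[k]$ for all $k$, and $F\in X_w^\circ$ if and only if $\mx_1F_k=w[k]$ for all $k$.
\item[(S2)] If $w\le w'$, then $X_w^\circ\subseteq\overline{X_{w'}^\circ}$ and $\Omega_{w'}^\circ\subseteq\overline{\Omega_w^\circ}$, in both the Zariski and the classical topology.
\item[(S3)] Let $s=s_i$ and $w<sw$. The sets $X_w^\circ\cup X_{sw}^\circ$ and $\Omega_w^\circ\cup\Omega_{sw}^\circ$ are orbits of minimal parabolic subgroups. They are locally closed and stable under the copy of $GL_2$ in coordinates $i,i+1$. If $U,U_-\cong\C$ are its upper and lower unitriangular subgroups, then $(g,F)\mapsto gsF$ gives isomorphisms
\[U\times X_w^\circ\cong X_{sw}^\circ\qquad\text{and}\qquad U_-\times\Omega_{sw}^\circ\cong\Omega_w^\circ.\]
\end{enumerate}

\section{Shortest paths in the quantum Bruhat graph}\label{sec:graph}
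\subsection{The weight formula}
\begin{defin}
For $k$-subsets $I,J\subseteq[n]$ and $1\le a\le n+1$, put
\[\rho_a(I)=\#\{i\in I:i<a\},\qquad h_{I,J}(a)=\rho_a(J)-\rho_a(I),\qquad\depth(I,J)=\max_ah_{I,J}(a).\]
\end{defin}
Note that $h_{I,J}(1)=h_{I,J}(n+1)=0$. The numbers $-h_{I,J}(a)$ are the successive heights of the lattice path of \cite[Definition~3.1]{GGG23}, so this is the depth defined there.

\begin{lemma}\label{lem:depth}
Let $I,J,K$ be $k$-subsets of $[n]$ and let $a\in[n]$.
\begin{enumerate}
\item $I\le_aJ$ if and only if $h_{I,J}(a)=\depth(I,J)$. In particular, this holds for some $a$, and $I\le_1J$ if and only if $\depth(I,J)=0$.
\item $\depth(I,J)\le\depth(I,K)+\depth(K,J)$. If $I\le_aJ$, then equality holds if and only if $I\le_aK\le_aJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the initial segment $S=\{c:c<_ab\}$ we have $|J\cap S|-|I\cap S|=h_{I,J}(b)-h_{I,J}(a)$, which gives (1). If $I\le_aJ$, then $\depth(I,J)=h_{I,K}(a)+h_{K,J}(a)$, so (2) follows from (1).
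\end{proof}
Consequently the set $[I,J]:=\{K:I\le_aK\le_aJ\}$ is the same for all $a$ with $I\le_aJ$. Our candidates for the minimal weight and the distance are
\[D(u,v)=\bigl(\depth(u[k],v[k])\bigr)_{k\in[n-1]},\qquad L(u,v)=\ell(v)-\ell(u)+2|D(u,v)|.\]

\begin{lemma}\label{lem:rotate}
There is an edge $w\to wt_{ij}$ if and only if $L(w,wt_{ij})=1$, and its weight is then $q^{D(w,wt_{ij})}$. Moreover, $L(\tau u,\tau v)=L(u,v)$ for all $u,v$. Hence rotation preserves edges, and every edge can be rotated to one of weight $1$.
\end{lemma}
\begin{proof}
The vector $D(w,wt_{ij})$ is zero if $w_i<w_j$, and is the indicator vector of $\{i,\dots,j-1\}$ if $w_i>w_j$. The first claim is therefore Definition~\ref{def:graph}.

For $a\in[n]$ we have $\rho_{a+1}(\tau K)=\rho_a(K)+|K\cap\{n\}|$, so
\[\depth(\tau I,\tau J)=\depth(I,J)+|J\cap\{n\}|-|I\cap\{n\}|.\]
Summing over $k$ gives $|D(\tau u,\tau v)|=|D(u,v)|+u^{-1}(n)-v^{-1}(n)$. Counting inversions gives $\ell(\tau w)=\ell(w)+2w^{-1}(n)-n-1$. These changes cancel in $L$. Finally, an edge $w\to wt_{ij}$ has weight $1$ once it is rotated so that $w_i=1$.
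\end{proof}

\begin{theorem}\label{thm:weight}
Every shortest path from $u$ to $v$ has weight $q^{D(u,v)}$, and this monomial divides the weight of every path from $u$ to $v$. Also $\ell(u,v)=L(u,v)$.
\end{theorem}
\begin{proof}
Consider a path from $u$ to $v$ of length $m$ and weight $q^e$. Summing over its edges gives $m=\ell(v)-\ell(u)+2|e|$, and Lemmas~\ref{lem:depth}(2) and \ref{lem:rotate} give $e\ge D(u,v)$ entrywise. So $m\ge L(u,v)$, with equality if and only if $e=D(u,v)$.

It now suffices to find, whenever $u\ne v$, an edge $u\to u'$ with $L(u',v)=L(u,v)-1$. Indeed, a walk along such edges cannot repeat a vertex, so it reaches $v$, and it does so in $L(u,v)$ steps.

Let $j$ be the first position with $u_j\ne v_j$. By Lemma~\ref{lem:rotate} we may rotate so that $v_j=n$. Then $n$ occurs in $u$ after position $j$, so there is a least $p>j$ with $u_p>u_j$. The permutation $u'=ut_{jp}$ has length $\ell(u)+1$. Passing from $u$ to $u'$ changes $h_{u[k],v[k]}(a)$ only when $j\le k<p$ and $u_j<a\le u_p$, and then raises it by $1$. For these $k$ and $a$, all of $u_j,\dots,u_k$ are less than $a$ while $v_j$ is not, so $h_{u[k],v[k]}(a)\le-1$. Depths are nonnegative, so $D(u',v)=D(u,v)$, and $u\to u'$ is the required edge.
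\end{proof}
From now on we use the customary notation $d(u,v)$ for the exponent $D(u,v)$ of the minimal weight.

\subsection{A criterion for the tilted Bruhat order}
\begin{theorem}\label{thm:criterion}
For all $u,v\in S_n$ there is a sequence $\ba$ with $u\le_\ba v$. For any such sequence, $w\in[u,v]$ if and only if $u\le_\ba w\le_\ba v$, and $[x,y]\subseteq[u,v]$ if and only if $u\le_\ba x\le_\ba y\le_\ba v$.
\end{theorem}
\begin{proof}
Existence is Lemma~\ref{lem:depth}(1). By Theorem~\ref{thm:weight}, $w\in[u,v]$ means $|d(u,v)|=|d(u,w)|+|d(w,v)|$. This says that the inequality of Lemma~\ref{lem:depth}(2) is an equality for every $k$, that is, $u\le_\ba w\le_\ba v$. For the last claim, apply this to $y\in[u,v]$ and then to $x\in[u,y]$.
\end{proof}

\section{Descriptions of tilted Richardson varieties}\label{sec:def}
\subsection{Rank conditions and Pl\"ucker coordinates}
For $I\le_aJ$, let $\cR_{I,J,a}$ consist of the $V\in\Gr(k,n)$ with
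\begin{align*}
\dim\Proj_SV&\le|I\cap S|\quad\text{for all initial segments $S$ of $<_a$,}\\
\dim\Proj_SV&\le|J\cap S|\quad\text{for all final segments $S$ of $<_a$.}
\end{align*}
Let $\cR^\circ_{I,J,a}$ be the subset on which all of these are equalities. For $a=1$ we get the closed and open Richardson varieties of the Grassmannian, and in general we get their translates by $\tau^{a-1}$. So the following is at once the definition by rank conditions and the definition by rotated Richardson varieties.

\begin{defin}[\cite{GGG23}]\label{def:T}
Choose $\ba$ with $u\le_\ba v$, and set
\begin{align*}
\cT_{u,v}&=\{F\in\Fl_n:F_k\in\cR_{u[k],v[k],a_k}\text{ for all }k\},\\
\cT^\circ_{u,v}&=\{F\in\Fl_n:F_k\in\cR^\circ_{u[k],v[k],a_k}\text{ for all }k\}.
\end{align*}
\end{defin}
By \eqref{eq:rank}, $V\in\cR_{I,J,a}$ means $I\le_a\mn_aV$ and $\mx_aV\le_aJ$, with equalities in the open case. Therefore
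\begin{align}
F\in\cT_{u,v}&\iff\supp F_k\subseteq[u[k],v[k]]\text{ for all }k,\label{eq:closed}\\
F\in\cT^\circ_{u,v}&\iff\mn_{a_k}F_k=u[k]\text{ and }\mx_{a_k}F_k=v[k]\text{ for all }k.\label{eq:open}
\end{align}

\begin{theorem}\label{thm:plucker}
We have
\[\cT_{u,v}=\{F:P_w(F)=0\text{ for all }w\notin[u,v]\},\qquad\cT^\circ_{u,v}=\cT_{u,v}\cap\{P_uP_v\ne0\}.\]
In particular, both varieties are independent of $\ba$, the first is closed, and the second is open in the first. Also $\tau\cT^\circ_{u,v}=\cT^\circ_{\tau u,\tau v}$.
\end{theorem}
\begin{proof}
Represent $F$ by an invertible matrix whose first $k$ columns span $F_k$. Each $K\in\supp F_k$ contains a member of $\supp F_{k-1}$, by Laplace expansion. It is also contained in a member of $\supp F_{k+1}$, since independent rows extend to a row basis. Hence $\supp F_k=\{w[k]:P_w(F)\ne0\}$. The first formula now follows from \eqref{eq:closed} and Theorem~\ref{thm:criterion}, and the second from \eqref{eq:closed} and \eqref{eq:open}. The last claim holds because $P_{\tau w}(\tau F)=\pm P_w(F)$ and $\tau[u,v]=[\tau u,\tau v]$.
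\end{proof}

\subsection{Rational curves}
A morphism $\PP^1\to\Gr(k,n)$ has Pl\"ucker coordinates $f_K\in\C[z]$ without a common zero, unique up to a common scalar. Its \emph{degree} is $\max_K\deg f_K$. By a \emph{curve} we mean a morphism $\gamma=(\gamma_k):\PP^1\to\Fl_n$, possibly constant. Its degree is the vector $(\deg\gamma_k)_k$.

The coefficients of the $f_K$ realize the set $\cM_d$ of curves of degree $d$ as a locally closed subvariety of a product of projective spaces. Indeed, satisfying the equations of $\Fl_n$ identically in $z$ is a closed condition, and having degree exactly $d$ and no common zero is an open one. The group $G$ acts algebraically on $\cM_d$, and evaluation at a point of $\PP^1$ is a morphism. For locally closed $Y,Z\subseteq\Fl_n$, put
\[\cM_d(Y,Z)=\{\gamma\in\cM_d:\gamma(0)\in Y,\ \gamma(\infty)\in Z\}.\]

For $a\in[n]$, let $\lambda_a(z)=\mathrm{diag}(z,\dots,z,1,\dots,1)$, with $a-1$ entries equal to $z$. Then
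\[P_K(\lambda_a(z)V)=z^{\rho_a(K)}P_K(V).\]
The two ends of this orbit convert the shifted order into the usual one.

\begin{lemma}\label{lem:ends}
Let $V^0$ and $V^\infty$ be the limits of $\lambda_a(z)V$ at $z=0$ and $z=\infty$. Then $\mn_1V^0=\mn_aV$ and $\mx_1V^\infty=\mx_aV$.
\end{lemma}
\begin{proof}
The set $\supp V^0$ consists of the $K\in\supp V$ that minimize $\rho_a(K)$. Put $I=\mn_aV$. By Lemma~\ref{lem:depth}(1), each $K\in\supp V$ satisfies $\rho_a(K)-\rho_a(I)=\depth(I,K)\ge0$, and this vanishes only if $I\le_1K$. So $I$ is the least element of $\supp V^0$ under $\le_1$. At $\infty$, argue likewise with $J=\mx_aV$ and $\rho_a(J)-\rho_a(K)=\depth(K,J)$.
\end{proof}

These orbits fit together into a curve of flags. The reason is that consecutive ranks share a shift, as observed in \cite[Lemma~5.1]{GGG23}.

\begin{lemma}\label{lem:exist}
For each $F\in\cT_{u,v}$ there is a curve $\gamma^F$ such that $\gamma^F_k(z)=\lambda_a(z)F_k$ whenever $z\in\C^*$ and $u[k]\le_av[k]$.
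\end{lemma}
\begin{proof}
Let $u[k]\le_av[k]$. By \eqref{eq:closed} and Lemma~\ref{lem:depth}(1), the Pl\"ucker coordinates of $\lambda_a(z)F_k$, divided by $z^{\rho_a(u[k])}$, are
\begin{equation}\label{eq:curve}
z^{\depth(u[k],K)}P_K(F_k).
\end{equation}
So $\gamma_k^F(z)$ does not depend on $a$. To get $\gamma^F_k(z)\subset\gamma^F_{k+1}(z)$, it is therefore enough to find one $a$ that maximizes both $h_{u[k],v[k]}$ and $h_{u[k+1],v[k+1]}$.

These functions differ by $h_{\{u_{k+1}\},\{v_{k+1}\}}$, whose values lie in $\{0,1\}$ or in $\{0,-1\}$. Name them $h,h'$ so that $h\le h'\le h+1$. If $\max h'=\max h$, any maximizer of $h$ maximizes $h'$. Otherwise any maximizer of $h'$ maximizes $h$. We obtain a morphism $\C^*\to\Fl_n$, which extends to $\PP^1$ because $\Fl_n$ is projective.
\end{proof}

Conversely, at the minimal degree every curve is such an orbit.

\begin{lemma}\label{lem:rigid}
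Let $I\le_aJ$, and let $\varphi:\PP^1\to\Gr(k,n)$ have degree $\delta=\depth(I,J)$. If $\mn_1\varphi(0)=I$ and $\mx_1\varphi(\infty)=J$, then $\varphi(z)=\lambda_a(z)\varphi(1)$ for $z\in\C^*$.
\end{lemma}
\begin{proof}
If a square matrix of regular functions has corank $c$ at a point of $\PP^1$, its determinant vanishes there to order at least $c$. We apply this at both ends. Fix $K$ and put $e=\rho_a(K)-\rho_a(I)$, so that $\delta-e=\rho_a(J)-\rho_a(K)$.

Near $0$, represent $\varphi$ by the matrix with the identity in rows $I$. Its minor in rows $K$ is $f_K/f_I$. By \eqref{eq:rank}, its first $a-1$ rows have rank $\rho_a(I)$ at $0$, and $K$ contains $\rho_a(K)$ of these rows. So $f_K$ vanishes to order at least $e$ at $0$.

Near $\infty$, use the matrix with the identity in rows $J$. Its rows $a,\dots,n$ have rank $k-\rho_a(J)$ at $\infty$, and $K$ contains $k-\rho_a(K)$ of them. So $f_K/f_J$ vanishes to order at least $\delta-e$ at $\infty$. As $\deg f_J=\delta$, we get $\deg f_K\le e$.

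Hence $f_K(z)=z^ef_K(1)$ for every $K$, which is the claim.
\end{proof}

\begin{theorem}\label{thm:curves}
The map $\gamma\mapsto\gamma(1)$ is an isomorphism
\[\cM_{d(u,v)}(\Omega_u^\circ,X_v^\circ)\xrightarrow{\ \sim\ }\cT^\circ_{u,v}.\]
\end{theorem}
\begin{proof}
Let $u\le_\ba v$. Take $\gamma$ on the left and put $F=\gamma(1)$. By (S1) and Lemma~\ref{lem:rigid}, $\gamma_k(z)=\lambda_{a_k}(z)F_k$ for all $k$. Then $F\in\cT^\circ_{u,v}$ by Lemma~\ref{lem:ends} and \eqref{eq:open}, and $\gamma=\gamma^F$.

Conversely, let $F\in\cT^\circ_{u,v}$. Lemma~\ref{lem:ends} and (S1) give $\gamma^F(0)\in\Omega_u^\circ$ and $\gamma^F(\infty)\in X_v^\circ$. The nonzero monomials in \eqref{eq:curve} have exponents between $0$ and $d_k(u,v)$, by Lemma~\ref{lem:depth}(2), and the two extremes occur at $K=u[k]$ and $K=v[k]$. So $\gamma^F$ has degree $d(u,v)$. Thus $F\mapsto\gamma^F$ is the inverse map, and \eqref{eq:curve} shows that it is a morphism.
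\end{proof}

\begin{ex}
Let $u=321$ and $v=213$, so that $d(u,v)=(1,1)$ and we may take $\ba=(3,3)$. The flags in $\cT^\circ_{u,v}$ are $F_1=\langle\alpha e_1+\beta e_2+e_3\rangle$, $F_2=F_1+\langle e_2\rangle$ with $\alpha\beta\ne0$. The curve $\gamma^F$ is obtained by replacing $(\alpha,\beta)$ with $(\alpha z,\beta z)$. At $\beta=0$ it still has degree $(1,1)$, but its end at $\infty$ drops from $X^\circ_{213}$ to $X^\circ_{123}$, and we reach $\cT^\circ_{321,123}$.
\end{ex}

\section{Geometry of tilted Richardson varieties}\label{sec:geom}
\subsection{The stratification of $\cT_{u,v}$}
\begin{theorem}\label{thm:strat}
For all $u,v\in S_n$, we have $\cT_{u,v}=\bigsqcup_{[x,y]\subseteq[u,v]}\cT^\circ_{x,y}$.
\end{theorem}
\begin{proof}
Let $u\le_\ba v$. By Theorem~\ref{thm:criterion}, the union runs over $u\le_\ba x\le_\ba y\le_\ba v$, so \eqref{eq:open} describes all its pieces with this one sequence $\ba$. They are therefore disjoint and contained in $\cT_{u,v}$.

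Given $F\in\cT_{u,v}$, define $x,y$ by $\gamma^F(0)\in\Omega_x^\circ$ and $\gamma^F(\infty)\in X_y^\circ$. Lemma~\ref{lem:ends} gives $x[k]=\mn_{a_k}F_k$ and $y[k]=\mx_{a_k}F_k$. Hence $u\le_\ba x\le_\ba y\le_\ba v$ by \eqref{eq:closed}, and $F\in\cT^\circ_{x,y}$ by \eqref{eq:open}.
\end{proof}

\subsection{Dimension and irreducibility of $\cT^\circ_{u,v}$}
The two remaining theorems rest on the fact that one end of a curve can be moved while the other stays in its cell.

\begin{lemma}\label{lem:move}
Let $u\le x$ and $y\le v$ in the Bruhat order. For any $d$, the closure of $\cM_d(\Omega_u^\circ,X_v^\circ)$ in $\cM_d$ contains $\cM_d(\Omega_x^\circ,X_v^\circ)$ and $\cM_d(\Omega_u^\circ,X_y^\circ)$.
\end{lemma}
\begin{proof}
It suffices to work in the classical topology. Let $\gamma\in\cM_d(\Omega_x^\circ,X_v^\circ)$. The orbit map $G\to\Fl_n$, $g\mapsto g\gamma(0)$, is open, so by (S2) there are $g_m\to1$ with $g_m\gamma(0)\in\Omega_u^\circ$. For large $m$, Gaussian elimination gives $g_m=b^-_mb_m$ with $b_m^-\in B_-$, $b_m\in B$ and $b_m\to1$. Since $\Omega_u^\circ$ is $B_-$-stable and $X_v^\circ$ is $B$-stable, the curves $b_m\gamma$ lie in $\cM_d(\Omega_u^\circ,X_v^\circ)$. They converge to $\gamma$. For the second inclusion, exchange $0$ with $\infty$ and $B$ with $B_-$.
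\end{proof}

Call $(u,v)$ \emph{good} if $\cT^\circ_{u,v}$ is irreducible of dimension $\ell(u,v)$. Rotation preserves goodness, by Lemma~\ref{lem:rotate} and Theorem~\ref{thm:plucker}. The combinatorial half of the next lemma is a form of the known lifting property of the quantum Bruhat graph (compare \cite{LNSSS}).

\begin{lemma}\label{lem:descent}
Let $s=s_i$ satisfy $u<su$ and $sv<v$. Then $\ell(su,v)=\ell(u,sv)=\ell(u,v)-1$. If one of the pairs $(u,v)$, $(su,v)$, $(u,sv)$ is good, then all three are.
\end{lemma}
\begin{proof}
The value $h_{I,J}(i+1)$ exceeds both $h_{I,J}(i)$ and $h_{I,J}(i+2)$ only if $I\cap\{i,i+1\}=\{i+1\}$ and $J\cap\{i,i+1\}=\{i\}$. The first condition fails for $I=u[k]$, and the second fails for $J=v[k]$. So for each of the three pairs, the $k$-th depth is attained at some $a\in[n+1]\setminus\{i+1\}$. For such $a$ we have $\rho_a(sK)=\rho_a(K)$ for all $K$. Hence
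\[d:=d(u,v)=d(su,v)=d(u,sv),\]
and Theorem~\ref{thm:weight} gives the claim about distances.

Put $Y=\Omega_u^\circ\cup\Omega_{su}^\circ$. By (S3), the map $(g,\gamma)\mapsto gs\gamma$ is an isomorphism
\[U\times\cM_d(Y,X_{sv}^\circ)\cong\cM_d(Y,X_v^\circ),\]
whose inverse reads off $g$ from the point at $\infty$. For each $w$, the open subset $\cM_d(\Omega_u^\circ,X_w^\circ)$ of $\cM_d(Y,X_w^\circ)$ is dense, by Lemma~\ref{lem:move}. So Theorem~\ref{thm:curves} identifies $\C\times\cT^\circ_{u,sv}$ and $\cT^\circ_{u,v}$ with dense open subsets of one variety. It follows that $(u,sv)$ is good if and only if $(u,v)$ is.

Likewise, for $Z=X_v^\circ\cup X_{sv}^\circ$, the isomorphism $U_-\times\cM_d(\Omega_{su}^\circ,Z)\cong\cM_d(\Omega_u^\circ,Z)$ shows that $(su,v)$ is good if and only if $(u,v)$ is.
\end{proof}

\begin{theorem}\label{thm:dim}
For all $u,v\in S_n$, the variety $\cT^\circ_{u,v}$ is irreducible of dimension $\ell(u,v)$.
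\end{theorem}
\begin{proof}
We use induction on $\ell(u,v)$. By \eqref{eq:open}, $\cT^\circ_{u,u}$ is a single coordinate flag. If $u\ne v$, some value $b$ precedes some value $c$ in $u$ and follows it in $v$. After a rotation we have $b<c$, and we then call $(b,c)$ a \emph{crossing} of $(u,v)$. Among the pairs at a given distance that have a crossing, we use a second induction on $\ell(v)$.

Since $v$ has an inversion, there is $s=s_i$ with $sv<v$. If $u<su$, then Lemma~\ref{lem:descent} reduces the claim to $(u,sv)$, which is at a smaller distance.

If $su<u$, apply Lemma~\ref{lem:descent} to $(su,v)$. It shows that $(u,v)$ and $(su,sv)$ are at the same distance, and that one is good if the other is. Now $i+1$ precedes $i$ in both $u$ and $v$, so $(b,c)\ne(i,i+1)$. Hence $s(b)<s(c)$, and $(s(b),s(c))$ is a crossing of $(su,sv)$. As $\ell(sv)<\ell(v)$, that pair is good.
\end{proof}

\subsection{The closure relation}
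\begin{theorem}\label{thm:closure}
For all $u,v\in S_n$, we have $\overline{\cT^\circ_{u,v}}=\cT_{u,v}$. In particular, $\cT_{u,v}$ is irreducible of dimension $\ell(u,v)$.
\end{theorem}
\begin{proof}
Let $u\to u'$ be the first edge of a shortest path from $u$ to $v$. We claim that $\cT^\circ_{u',v}\subseteq\overline{\cT^\circ_{u,v}}$. By Lemma~\ref{lem:rotate} and Theorem~\ref{thm:plucker}, we may rotate so that this edge has weight $1$. Then $u<u'$ and $d(u',v)=d(u,v)$, so the claim follows from Lemma~\ref{lem:move} and Theorem~\ref{thm:curves} by evaluating curves at $1$. In the same way, $\cT^\circ_{u,v'}\subseteq\overline{\cT^\circ_{u,v}}$ for the last edge $v'\to v$.

Given $[x,y]\subseteq[u,v]$, take a shortest path from $u$ to $v$ through $x$ and then $y$. Its subpaths are shortest paths, so removing edges from its ends one at a time gives $\cT^\circ_{x,y}\subseteq\overline{\cT^\circ_{u,v}}$. By Theorem~\ref{thm:strat}, $\cT^\circ_{u,v}$ is dense in the closed set $\cT_{u,v}$. The last assertion follows from Theorem~\ref{thm:dim}.
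\end{proof}

\end{document}
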